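\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\M}{\mathbf M}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Sharp thresholds for nonlocal advective systems]{Sharp thresholds between vanishing and spreading for time-periodic nonlocal advective cooperative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider time-periodic bistable cooperative systems in $\R^N$ with nonlocal dispersal and component-dependent advection. Under a condition that excludes pinning, we prove that the transition from vanishing to spreading is sharp: in a strictly increasing family of localized initial data, all members but at most one either die out or invade at a linear rate. The kernels need no symmetry and no moments, local diffusion is allowed, and the data need only tend to zero at infinity. The main step is to show that every solution which neither vanishes nor spreads is exponentially unstable at all points where it is not small, whatever its shape. For two components on the line, an arbitrarily small difference between the advection speeds can remove pinning and make the transition sharp. We also treat the scalar nonlocal equation with an ignition reaction.
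\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The threshold problem}

This paper is concerned with the fate of a localized population governed by the time-periodic cooperative system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_tU_i=a_i\Delta U_i+c_i(t)\cdot\nabla U_i+d_i(t)(k_i*U_i-U_i)+f_i(t,U),&&x\in\R^N,\ t>0,\\
&U(x,0)=\phi(x),&&x\in\R^N,
\end{aligned}
\right.
\end{equation}
where $1\le i\le m$ and $(k_i*U_i)(x,t)=\int k_i(x-y,t)U_i(y,t)\,dy$. The main case is $a_i=0$, but local diffusion is allowed.

For $N=1$, $a_i=0$ and a common advection speed, Wu, Fang, Li and Ni \cite{WFLN} recently constructed a principal eigenvalue on bounded intervals, using advection as a source of compactness. They showed that, for a subhomogeneous reaction, the linearization at zero decides between persistence and extinction and gives the spreading speeds. See Du et al.\ \cite{DFN} for the scalar autonomous case and Guo et al.\ \cite{GLL} for spreading sets in higher dimensions.

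Under a strong Allee effect this criterion is no longer available. The zero state is stable, small populations disappear, and large ones may invade. The dichotomy must then be sought in the initial data: \emph{does an increasing family of data contain a single critical member, or can a whole interval of data lead neither to extinction nor to invasion?}

For scalar equations with local diffusion, the question goes back to Kanel' \cite{K}; see also \cite{AW,FM}. Zlato\v s \cite{Z} proved sharpness for characteristic functions of intervals. Du and Matano \cite{DM} treated general compactly supported data on the line; see \cite{MP} for data decaying at infinity and \cite{DiM} for time-periodic reactions. In higher dimensions, Pol\'a\v cik \cite{P} settled the nonautonomous bistable case for compactly supported data by reflection and exponential separation. Muratov and Zhong \cite{MZ} used the energy for radial data.

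Much less is known for nonlocal dispersal. Extinction of small data and propagation of large data were studied in \cite{BR,ADK}. Zhang et al.\ \cite{ZLY} gave a sharp transition result for the scalar autonomous bistable equation on the line, with compactly supported data and under additional hypotheses. When dispersal is weak, discontinuous steady states may pin the solution \cite{BFRW}, and the computations of Besse et al.\ \cite{BCFF} show that the transition need not be sharp.

\subsection{Linearization along a solution}

Two obstacles separate \eqref{sys} from these results.

The first is that nothing is known about the shape of a solution which neither vanishes nor spreads. System \eqref{sys} has in general no zero-number principle, reflection principle or energy. We cannot exclude that such a solution drifts, oscillates, splits into many bumps, or stays near an unstable homogeneous state on large sets.

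The second is spectral. The relevant linear problem is
\begin{equation}\label{lin}
\partial_tW_i=a_i\Delta W_i+c_i(t)\cdot\nabla W_i+d_i(t)(k_i*W_i-W_i)+\sum_{j=1}^m\partial_{u_j}f_i(t,U(x,t))W_j .
\end{equation}
It is posed on the whole space, and its coefficients are not periodic. There is no principal eigenfunction to compare with.

It is classical that a pulse is unstable because its spatial derivative is a sign-changing solution of \eqref{lin}, and this idea underlies \cite{P}. We use a local version that needs no information on the shape of $U$. Near a point where $U$ is not small, either $U$ is almost homogeneous and the reaction amplifies a positive solution $W$, or the slope of $U$ gives a lower bound for $W$. On the other hand, a bounded function cannot keep a positive slope along a long segment. This lowers the ratio between the slope and $W$ by a fixed factor. Together, the two estimates force $W$ to grow exponentially.

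\subsection{Basic notation and assumptions}

Let $\mathbb S=\{1,\dots,m\}$, $\one=(1,\dots,1)^T$ and $|u|=\sum_i|u_i|$ for $u\in\R^m$. Vector inequalities are componentwise, and $u\gg v$ means $u_i>v_i$ for all $i$. We write $\|\phi\|_\infty=\sup_x|\phi(x)|$, $F=(f_1,\dots,f_m)^T$ and $D=\operatorname{diag}(d_i)$. The indicator function of a set $E$ is $\chi_E$. The next three assumptions are in force throughout.

\begin{itemize}[leftmargin=1cm]
\item[(H1)] The constants $a_i$ are nonnegative. The functions $c_i$, $d_i\ge0$ and $k_i\ge0$ are continuous and $T$-periodic in $t$, with $k_i(0,t)>0$ and $\int k_i(z,t)\,dz=1$. If $a_i=0$, then $d_i>0$ on $\R$.
\item[(F)] For some $\M\gg\zero$, the functions $F$ and $\mathrm D_uF$ are continuous on $\R\times[\zero,\M]$ and $T$-periodic in $t$, with $F(t,\zero)=\zero$ and $F(t,\M)\le\zero$. The matrix $\underline A=(\min_{t,u}\partial_{u_j}f_i)_{i,j}$ is cooperative and irreducible.
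\item[(H2)] One of the following holds.
\begin{itemize}
\item[(a)] There is $q\gg\zero$ such that $(\mathrm D_uF(t,u)-D(t))q\ll\zero$ for all $(t,u)$.
\item[(b)] $a_i>0$ for all $i$.
\item[(c)] $N=1$, $m=2$, $a_1=a_2=0$, and for all $(t,u)$ we have $c_1(t)\ne c_2(t)$ and $\partial_{u_i}f_i(t,u)<d_i(t)$. Moreover, $c_i$, $d_i$, $F$ and $t\mapsto k_i(\cdot,t)\in L^1$ are Lipschitz in $t$.
\end{itemize}
\end{itemize}
Assumption (H2) excludes pinning. For $m=1$, (a) is the familiar condition $\partial_uf<d$; compare \cite{BFRW}. The reaction will be of bistable or ignition type.
\begin{itemize}[leftmargin=1cm]
\item[(B)] The system $z'=F(t,z)$ has a $T$-periodic solution $U^*\gg\zero$ which attracts the solution starting from $\M$. The solutions $\zero$ and $U^*$ have negative principal Floquet exponents. Every other solution in $[\zero,\M]$ whose period is a multiple of $T$ has a positive principal Floquet exponent.
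\item[(I)] $m=1$, $a_1=0$ and $\M=1$. There are $0<\eta<\theta<\theta_1<1$ such that $f=0$ for $u\in[0,\theta]\cup\{1\}$, $f>0$ for $u\in(\theta,1)$, and $f\le(u-\eta)\partial_uf$ for $u\in[\theta,\theta_1]$. In this case we set $U^*\equiv1$.
\end{itemize}
The last inequality in (I) holds whenever $f$ is convex in $u$ on $[\theta,\theta_1]$.

Initial data are Borel functions $\phi:\R^N\to[\zero,\M]$, and $U(x,t;\phi)$ is the corresponding solution. We call $\phi$ and its solution \emph{localized} if $\phi(x)\to\zero$ as $|x|\to\infty$. We write $\phi\prec\psi$ if $\phi\le\psi$ and the two functions differ on a set of positive measure.

\begin{definition}
A solution $U$ \emph{vanishes} if $\|U(\cdot,t)\|_\infty\to0$ as $t\to\infty$. It \emph{spreads} if there are $\xi\in\R^N$ and $\sigma>0$ such that
\[
\lim_{t\to\infty}\ \sup_{|x-\xi t|\le\sigma t}|U(x,t)-U^*(t)|=0 .
\]
A constant $z\in\R^m$ is a \emph{plateau} of $U$ if $U(\cdot+x_k,n_kT)\to z$ locally uniformly for some points $x_k$ and integers $n_k\to\infty$.
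\end{definition}

The velocity $\xi$ is needed because advection and asymmetric dispersal may carry the population away from every fixed point.

\subsection{Main results}

\subsubsection{\textbf{Instability of solutions that do not spread}}

\begin{theorem}\label{thm:inst}
Assume (H1), (H2), (F) and (B). Let $U$ be a localized solution that does not spread, and let $W$ solve \eqref{lin} with bounded initial value $W(\cdot,0)\succ\zero$. Then for every $\delta>0$ there are $c,\mu>0$ such that
\[
W(x,nT)\ge ce^{\mu n}\one\qquad\text{whenever }n\ge1\text{ and }|U(x,nT)|\ge\delta .
\]
\end{theorem}

This estimate plays the role of a positive principal eigenvalue for \eqref{lin}.

\subsubsection{\textbf{Sharp threshold for bistable systems}}

\begin{theorem}\label{thm:main}
Assume (H1), (H2), (F) and (B).
\begin{itemize}
\item[(i)] Let $\phi\prec\psi$ be localized. If $U(\cdot,\cdot;\phi)$ does not vanish, then $U(\cdot,\cdot;\psi)$ spreads.
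\item[(ii)] Let $(\phi_\lambda)_{\lambda>0}$ be localized data with $\phi_\lambda\prec\phi_{\lambda'}$ for $\lambda<\lambda'$. There is $\lambda^*\in[0,\infty]$ such that the solution vanishes for $\lambda<\lambda^*$ and spreads for $\lambda>\lambda^*$. If $0<\lambda^*<\infty$ and $\lambda\mapsto\phi_\lambda$ is continuous in $L^1_{\rm loc}$, then the solution with $\lambda=\lambda^*$ does neither.
\item[(iii)] The data whose solutions vanish or spread form an open and dense subset of the continuous localized data, for the uniform norm.
\end{itemize}
\end{theorem}

\begin{remark}
(i) The theorem covers $u_t=k*u-u+u(u-\theta)(1-u)$ for all $\theta\in(0,1)$, in every dimension and for every kernel satisfying (H1). To our knowledge, this case is already new if $N\ge2$ or $k$ is not even, and so is the case of systems with purely local diffusion. No assumption is made on traveling waves or their speeds. If $U^*$ is unable to invade, then $\lambda^*=\infty$. Unlike \cite{DM,P}, we do not identify the asymptotic profile of the critical solution.

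(ii) Assumption (H2) cannot be dropped, and advection alone can decide whether the transition is sharp. Let $N=1$, $a_i=0$, $d_i=d$, $k_1=k_2$, $g(u)=u(u-\theta)(1-u)$, and
\[
f_1=-u_1+u_2+g(u_2),\qquad f_2=-u_2+u_1+g(u_1).
\]
Then (F) and (B) hold with $\M=U^*=\one$. If the speeds $c_1\ne c_2$ are constants and the kernels do not depend on $t$, Theorem~\ref{thm:main} applies for \emph{every} $d>0$. If $c_1=c_2=0$, solutions of the form $U=(u,u)$ satisfy
\[
-du+g(u)\le u_t\le d(1-u)+g(u).
\]
Fix $0<b'<\theta<b<1$. For small $d$, the inequalities $u\ge b$ and $u\le b'$ are then preserved at each point. Hence a localized datum $(u_0,u_0)$ with $\sup u_0>b$ neither vanishes nor spreads.
\end{remark}

\subsubsection{\textbf{Sharp threshold for ignition reactions}}

\begin{theorem}\label{thm:ign}
Assume (H1), (H2), (F) and (I). Let $\phi\prec\psi$ be localized, and suppose that $U(\cdot,\cdot;\phi)$ does not vanish. Then $1$ is a plateau of $U(\cdot,\cdot;\psi)$. If at least one compactly supported datum with supremum less than $1$ has a nonvanishing solution, then $U(\cdot,\cdot;\psi)$ spreads.
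\end{theorem}

In particular, the transition from vanishing to spreading is sharp among compactly supported data with supremum less than $1$.

\smallskip
\noindent{\bf Organization of the paper.}
Section~2 contains the regularity estimate and a comparison between difference quotients and solutions of \eqref{lin}. Section~3 proves exponential growth for the linearized system. Section~4 gives a spreading criterion and proves Theorems~\ref{thm:inst} and~\ref{thm:main}. Section~5 treats ignition reactions. The Appendix contains a lemma on the kinetic system.

\section{Preliminaries}

\subsection{Solutions, positivity and regularity}

Solutions are understood in the mild sense. Duhamel's formula holds at every point, with the fundamental solution of $\partial_t-a_i\Delta-c_i\cdot\nabla$, which is a Gaussian or a Dirac mass. For $a_i=0$ this is integration along characteristics.

We recall some standard consequences of Picard iteration, which is order preserving once a large multiple of $U$ is added to both sides. Problem \eqref{sys} has a unique global solution with values in $[\zero,\M]$, and the comparison principle holds. The evolution operator $\T_U(t,s)$ of \eqref{lin} is positive. It is the derivative of the map $U(\cdot,s)\mapsto U(\cdot,t)$ in the uniform norm. For bounded $t-s$ it depends uniformly continuously on $U(\cdot,s)$, in operator norm. In particular,
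\begin{equation}\label{mean}
(V-U)(\cdot,t)=\int_0^1\T_{U^\zeta}(t,s)\,(V-U)(\cdot,s)\,d\zeta ,
\end{equation}
where $U^\zeta$ is the solution equal to $(1-\zeta)U+\zeta V$ at time $s$. Replacing $\mathrm D_uF$ by a constant upper bound gives
\begin{equation}\label{dom}
|\T_U(t,s)w|\le\Gamma_{t,s}*|w|,\qquad |V-U|(\cdot,t)\le\Gamma_{t,s}*|V-U|(\cdot,s),
\end{equation}
with finite measures $\Gamma_{t,s}$ that are bounded and tight for bounded $t-s$. Thus localized solutions remain localized. Moreover, $U(\cdot,t)$ and $\T_U(t,s)w$ depend continuously on $U(\cdot,s)$ and $w$ under bounded locally uniform convergence.

\begin{lemma}\label{lem:pos}
For $\tau,R>0$ there is $c>0$ such that, for all $U$, $s$, $x$ and all bounded $w\ge\zero$,
\[
\T_U(s+\tau,s)w(x)\ge c\Big(\int_{B_R(x)}|w|\,dy\Big)\one .
\]
\end{lemma}

\begin{proof}
By comparison we may replace $\mathrm D_uF$ by $\underline A$. The evolution is then convolution with a matrix of nonnegative measures. Over the first half of the time interval, the $j$th diagonal entry has a density bounded below on any given ball. Indeed, it dominates a multiple of a Gaussian if $a_j>0$. If $a_j=0$, then $d_jk_j\ge c\chi_{B_r}$ for some $c,r>0$, and the entry dominates a multiple of a bounded translate of each convolution power of $\chi_{B_r}$. Over the second half, follow a chain of positive off-diagonal entries of $\underline A$ from $j$ to $i$. This shows that the $(i,j)$ entry gives a mass bounded below to a fixed ball. Composing the two halves proves the lemma.
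\end{proof}

\begin{lemma}\label{lem:reg}
There are $K,\gamma>0$ such that every solution satisfies
\[
\|U(\cdot+y,t)-U(\cdot,t)\|_\infty\le K\big(|y|+e^{-\gamma t}\big),\qquad y\in\R^N,\ t\ge0 .
\]
\end{lemma}

\begin{proof}
Put $Y=U(\cdot+y,\cdot)-U$. By Scheff\'e's lemma, the kernels $k_i(\cdot,t)$ form a compact subset of $L^1$. They are therefore uniformly approximated by their mollifications. Moving the translation onto the mollified kernel, we obtain for each $\varepsilon>0$
\begin{equation}\label{conv}
\|k_i*Y_i(\cdot,t)\|_\infty\le\varepsilon\|Y_i(\cdot,t)\|_\infty+C_\varepsilon|y| .
\end{equation}

\textbf{Case (a).} The function $Y$ solves \eqref{lin} with $\mathrm D_uF$ replaced by an average $A$ of Jacobians, and $(A-D)q\le-2\gamma q$ for some $\gamma>0$. Treat the convolution as a source term. By comparison and \eqref{conv} with small $\varepsilon$, the quantity $e(t)=\sup_{x,i}|Y_i(x,t)|/q_i$ satisfies
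\begin{equation}\label{gron}
e(t)\le Ce^{-2\gamma t}+C|y|+\gamma\int_0^te^{-2\gamma(t-s)}e(s)\,ds .
\end{equation}
Gronwall's inequality gives the claim.

\textbf{Case (b).} The nonlocal and reaction terms are bounded. The gradient of the heat kernel has $L^1$ norm $O((t-s)^{-1/2})$. Hence Duhamel's formula on $[t-1,t]$ bounds $\nabla U$ for $t\ge1$.

\textbf{Case (c).} We use a standard device for hyperbolic systems. Let $\alpha_i(t)=\int_0^tc_i$ and $\beta=\alpha_1-\alpha_2$. Define $s'=s'(s)$ by $\beta(s')=\beta(s)+y$. Then $s'-s=O(|y|)$ and $ds'/ds=1+O(|y|)$. We may assume $|y|\le1$ and, changing the sign of $y$ if necessary, $s'\ge s$. The points
\[
X(s)=(x-\alpha_1(s),s),\qquad X'(s)=(x+y-\alpha_1(s'),s')
\]
move along two characteristics of the first family. For each $s$ they lie on one characteristic of the second family. Since $U_i$ is uniformly Lipschitz along the $i$th family,
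\[
U_2(X')-U_2(X)=O(|y|),\qquad z(s):=U_1(X')-U_1(X)=Y_1(X)+O(|y|).
\]
For the same reason, $(k_1*U_1)(X')-(k_1*U_1)(X)=(k_1*Y_1)(X)+O(|y|)$. The first equation now gives, for almost every $s$,
\[
z'(s)=b(s)z(s)+d_1(s)(k_1*Y_1)(X(s))+O(|y|),
\]
where $b\le\max(\partial_{u_1}f_1-d_1)\le-2\gamma<0$. Together with \eqref{conv}, this yields \eqref{gron} for $e(t)=\|Y_1(\cdot,t)\|_\infty$. The second component is treated in the same way.
\end{proof}

\subsection{Comparison with difference quotients}

Let $e_1,\dots,e_N$ be the coordinate vectors and $\nabla_l^hU=(U(\cdot+he_l,\cdot)-U)/h$. The letter $Z$ will denote any of the $2N$ functions $\pm\nabla_l^hU$. Choose $t(h)$ with $e^{-\gamma t(h)}\le h$. By Lemma~\ref{lem:reg} and \eqref{mean}, for $s\ge t(h)$,
\begin{equation}\label{approx}
\|Z(\cdot,s)\|_\infty\le2K,\qquad
\|Z(\cdot,s+\tau)-\T_U(s+\tau,s)Z(\cdot,s)\|_\infty\le\omega_\tau(h),
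\end{equation}
where $\omega_\tau(h)\to0$ as $h\to0$, independently of $U$ and $s$.

\begin{lemma}\label{lem:gain}
Given $\kappa,\delta,\tau,R>0$, there are $\vartheta\in(0,1)$ and $\varepsilon>0$ with the following property. Let $0<h\le\varepsilon$, $s\ge t(h)$ and $b>0$. Suppose that a solution $W\ge\zero$ of \eqref{lin} satisfies, at time $s$,
\[
W\ge\kappa\one\ \text{ on }\{|U|\ge b\},\qquad Z\le W+\varepsilon\one\ \text{ on }\R^N .
\]
If $|U(x_0,s)|\ge b+\delta$, then $Z\le\vartheta W$ on $B_R(x_0)$ at time $s+\tau$.
\end{lemma}

\begin{proof}
Let $Z=\pm\nabla^h_lU$, $g=|U(\cdot,s)|$ and $Y=(W-Z)(\cdot,s)+\varepsilon\one\ge\zero$. Put $r=\delta/(4K)$ and require $\varepsilon\le r$. Then $g\ge b+\delta/2$ on $B_r(x_0)$.

For $y\in B_r(x_0)$, set $y_j=y\pm jhe_l$. Let $y_j'=y_{j-1}$ for the upper sign and $y_j'=y_j$ for the lower sign. Summing the components of $Y$ gives
\begin{equation}\label{tele}
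h|Y(y_j')|\ge\kappa h\,\chi_{\{g\ge b\}}(y'_j)+g(y_{j-1})-g(y_j).
\end{equation}
Let $J=\lceil(|\M|+\delta)/(\kappa h)\rceil$. If $g(y_j)\ge b$ for $0\le j\le J$, the right-hand sides of \eqref{tele} for $1\le j\le J$ add up to at least $\kappa hJ-|\M|\ge\delta$. Otherwise, their sum up to the first $j$ with $g(y_j)<b$ is at least $\delta/2$. In both cases,
\[
h\sum_{j=1}^J|Y(y_j')|\ge\delta/2 .
\]
Integrate over $y\in B_r(x_0)$. Each point belongs to at most $3r/h$ of the translated balls, so
\[
\int_{B_{R'}(x_0)}|Y|\,dy\ge\frac{\delta|B_r|}{6r},\qquad R'=2r+\frac{|\M|+\delta}{\kappa}.
\]
By Lemma~\ref{lem:pos}, $\T_U(s+\tau,s)Y\ge2c_*\one$ on $B_R(x_0)$, with $c_*>0$ independent of $\varepsilon$ and $h$. For small $\varepsilon$, \eqref{approx} then gives $W-Z\ge c_*\one$ there at time $s+\tau$. Since $|Z|\le2K$, we may take $\vartheta=2K/(2K+c_*)$.
\end{proof}

\section{Growth estimates for the linearized system}

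In this section we assume (B). Write $Q\phi=U(\cdot,T;\phi)$ and
\[
u_n=U(\cdot,nT),\qquad w_n=W(\cdot,nT),\qquad \T_{n,j}=\T_U(nT,jT),\qquad p=U^*(0).
\]
The restriction of $Q$ to constants is the period map $P$ of $z'=F(t,z)$. By comparison with constants, there is $\delta_0\in(0,|p|/2)$ such that, for $z\in\{\zero,p\}$,
\begin{equation}\label{basin}
\sup\{\|Q^n\phi-z\|_\infty:\ \|\phi-z\|_\infty\le\delta_0\}\to0\qquad\text{as }n\to\infty .
\end{equation}
For a given $\delta\in(0,\delta_0]$, define the transition set
\[
\CC_n=\{x:\dist(u_n(x),\{\zero,p\})\ge\delta\}.
\]

Consider any sequence of solutions $U^k$, points $x_k$ and integers $n_k\to\infty$. By Lemma~\ref{lem:reg}, along a subsequence, $u^k_{n_k+j}(\cdot+x_k)$ converges locally uniformly to a Lipschitz function $v_j$ for every $j\in\mathbb Z$. We call $(v_j)$ a \emph{limit orbit}. It satisfies $v_{j+1}=Qv_j$. Since $P^n(\M)\to p$, it also satisfies $\zero\le v_j\le p$. Hence \eqref{mean} and Lemma~\ref{lem:pos} give
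\begin{equation}\label{smp}
v_0(0)=z\in\{\zero,p\}\quad\Longrightarrow\quad v_j\equiv z\ \text{ for all }j .
\end{equation}

\subsection{Estimates off and on the transition set}

\begin{lemma}\label{lem:off}
There are integers $n_0\ge\ell\ge1$ and $\delta_1\in(0,\delta_0/2]$ such that, for every solution and every $\delta\le\delta_1$,
\[
\T_{n,n-\ell}\one(x)\le\tfrac12\one\qquad\text{if }n\ge n_0\text{ and }x\notin\CC_n .
\]
\end{lemma}

\begin{proof}
Choose $\ell$ with $\mathrm DP^\ell(z)\one\le\frac14\one$ for $z\in\{\zero,p\}$. If no $n_0$ and $\delta_1$ worked, the points of failure would produce a limit orbit with $v_0(0)=z\in\{\zero,p\}$. By \eqref{smp}, $v_{-\ell}\equiv z$. Thus $\T_{n,n-\ell}\one(x)$ would converge to $\mathrm DP^\ell(z)\one$ along the sequence, a contradiction.
\end{proof}

\begin{lemma}\label{lem:on}
For each $\delta\in(0,\delta_0]$ there is an integer $L$ with the following property. For every solution, $n>L$, $x\in\CC_n$ and $0<h\le1/L$, there is $j\in\{n-L,\dots,n-1\}$ such that
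\begin{equation}\label{alt}
\T_{n,j}[\chi_{\CC_j}\one](x)\ge2\cdot\one
\qquad\text{or}\qquad
\sum_{l=1}^N\int_{B_L(x)\cap\CC_j}|\nabla_l^hu_j|\,dy\ge\frac1L .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the statement fails for every $L$. The points of failure give a limit orbit with $\dist(v_0(0),\{\zero,p\})\ge\delta$. For $j<0$, let
\[
O_j=\{x:\dist(v_j(x),\{\zero,p\})>\delta\}.
\]
Every compact subset of $O_j$ eventually lies in the corresponding translated transition set. Since the second inequality in \eqref{alt} fails, $\nabla v_j=0$ on $O_j$ in the sense of distributions. Each component of $O_j$ is therefore both open and closed. Thus either $v_j$ is constant or $O_j$ is empty.

If $O_j$ is empty, then by connectedness $v_j$ is uniformly within $\delta_0$ of $\zero$ or of $p$. This cannot happen for infinitely many $j<0$, since \eqref{basin} would give $v_0\equiv\zero$ or $v_0\equiv p$. As $Q$ preserves constants, all the $v_j$ are constant.

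By Lemma~\ref{lem:ode} in the Appendix, there is $i\ge1$ with
\[
\dist(v_{-i},\{\zero,p\})>\delta_0,\qquad \mathrm DP^i(v_{-i})\one\ge3\cdot\one .
\]
Along the sequence, $\chi_{\CC_{n-i}}(\cdot+x)\to1$ locally uniformly. Hence $\T_{n,n-i}[\chi_{\CC_{n-i}}\one](x)$ tends to $\mathrm DP^i(v_{-i})\one$. The first inequality in \eqref{alt} thus holds for large $L$, a contradiction.
\end{proof}

By Lemma~\ref{lem:pos}, there is $\kappa=\kappa(\delta)>0$ such that every solution $W\ge\zero$ of \eqref{lin} satisfies, for $n-L\le j<n$,
\begin{equation}\label{kappa}
\int_{B_L(x)}|w_j|\,dy\ge\frac1{NL}\quad\Longrightarrow\quad w_n(x)\ge2\kappa\one .
\end{equation}

\subsection{Exponential growth}

\begin{theorem}\label{thm:growth}
The conclusion of Theorem~\ref{thm:inst} holds for every localized solution $U$ that does not have the plateau $p$.
\end{theorem}

\begin{proof}
By \eqref{smp}, $\liminf_n\inf_x|u_n(x)-p|>0$. It suffices to consider small $\delta\le\delta_1$, so we may assume that $\CC_n=\{|u_n|\ge\delta\}$ for large $n$. Take $L$ and $\kappa$ as above.

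By \eqref{basin} and \eqref{dom}, there are an integer $L_1\ge1$ and $R>0$ such that
\begin{equation}\label{back}
|u_n(x)|\ge\delta\quad\Longrightarrow\quad |u_{n-L_1}(x_0)|\ge2\delta\ \text{ for some }x_0\in B_R(x).
\end{equation}
Let $\vartheta\ge1/2$ and $\varepsilon$ be given by Lemma~\ref{lem:gain} for $\kappa$, $\delta$, $\tau=L_1T$ and $R$. Fix $h\le\min\{\varepsilon,1/L\}$ and an integer $J\ge L+L_1$ such that
\begin{equation}\label{choice}
2K\,2^{-\lfloor(J-L_1)/\ell\rfloor}+2\omega_{\ell T}(h)\le\varepsilon .
\end{equation}
Let $E_n\ge0$ be the least number such that
\[
\kappa\one\le E_nw_n\quad\text{and}\quad Z(\cdot,nT)\le E_nw_n\qquad\text{on }\{|u_n|\ge\delta\},
\]
for all $2N$ choices of $Z$. This set is bounded, so $E_n<\infty$ for $n\ge1$ by Lemma~\ref{lem:pos}. We claim that, for large $n$,
\begin{equation}\label{contr}
E_n\le\vartheta\max_{n-J\le j<n}E_j .
\end{equation}
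Since $W$ may be multiplied by a constant, it suffices to assume $E_j\le1$ for $n-J\le j<n$ and to prove $E_n\le\vartheta$.

\textbf{Step 1. Improvement of the lower bound.}
Let $x\in\CC_n$. In the first case of \eqref{alt}, the inequality $w_j\ge\kappa\chi_{\CC_j}\one$ gives $w_n(x)\ge2\kappa\one$. In the second case, $|\nabla_l^hu_j|\le|w_j|$ on $\CC_j$, and \eqref{kappa} gives the same bound.

\textbf{Step 2. Comparison on the whole space.}
Let $\beta_j=\sup_{x,i}(Z_i-W_i)^+(x,jT)$, which is at most $2K$. For $n-J\le j<n$ we have $Z(\cdot,jT)\le w_j$ on $\CC_j$. Outside $\CC_j$ we use \eqref{approx} and Lemma~\ref{lem:off}. This yields
\[
\beta_j\le\tfrac12\beta_{j-\ell}+\omega_{\ell T}(h).
\]
By iteration and \eqref{choice}, $\beta_{n-L_1}\le\varepsilon$.

\textbf{Step 3. Improvement of the slope bound.}
The hypotheses of Lemma~\ref{lem:gain} now hold at time $(n-L_1)T$, with $b=\delta$. In view of \eqref{back}, the lemma gives $Z(\cdot,nT)\le\vartheta w_n$ on $\CC_n$. Together with Step~1, this proves \eqref{contr}.

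It follows that $E_n\le Ce^{-\mu n}$ for some $C,\mu>0$ and all $n\ge1$. Hence $w_n\ge(\kappa/C)e^{\mu n}\one$ on $\{|u_n|\ge\delta\}$.
\end{proof}

\section{Threshold dynamics of the bistable system}

\subsection{A spreading criterion}

The first lemma is an iteration in the spirit of Weinberger \cite{W}. It holds under (B), and also under (I) with $p=1$.

\begin{lemma}\label{lem:seed}
Let $\phi_*$ be compactly supported, with $\phi_*\le p^-$ for a constant $p^-\ll p$. Suppose that $p$ is a plateau of $U(\cdot,\cdot;\phi_*)$. Then every solution that lies above a translate of $\phi_*$ at some time $nT$ spreads. In particular, every solution with the plateau $p$ spreads.
\end{lemma}

\begin{proof}
There are $l\ge1$ and $y_0$ such that $Q^l\phi_*\ge\phi_*(\cdot-y)$ for $|y-y_0|\le1$. By induction,
\[
Q^{jl}\phi_*\ge\phi_*(\cdot-y)\qquad\text{for }|y-jy_0|\le j .
\]
Given $\varepsilon>0$, the plateau and \eqref{dom} provide $x_1,t_1$ such that
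\[
U(x_1,t;\phi_*)\ge U^*(t)-\varepsilon\one\qquad\text{for }t_1\le t\le t_1+lT .
\]
By comparison, the same bound holds at $(x_1+y,t+jlT)$ for these $t$ and $y$. Put $\xi=y_0/(lT)$ and fix $0<\sigma<1/(lT)$. Then the bound holds on $\{|x-\xi t|\le\sigma t\}$ for large $t$, also after a fixed shift in space and a shift in time by $nT$. The matching upper bound comes from the solution starting from $\M$.
\end{proof}

To produce $\phi_*$, we trade a small vertical perturbation for a bounded displacement of the interface. Fife and McLeod \cite{FM} did this with a traveling wave. Here Lemma~\ref{lem:on} takes the place of the wave.

\begin{proposition}\label{prop:crit}
Assume (B), and let $U$ be a localized solution with the plateau $p$. Then a datum $\phi_*$ as in Lemma~\ref{lem:seed} exists, and $U$ spreads.
\end{proposition}

\begin{proof}
Take $\delta=\delta_1$, with the corresponding $L$ and $\kappa$. Let $\Theta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For small $\nu>0$, set $p^+=\min\{p+\nu\one,\M\}$ and $p^-=p-\nu\one$. For $R\ge1$, $\Lambda\ge0$ and $\zeta\in[0,1]$, define
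\[
\phi_\zeta(x)=(1-\zeta)\nu\one+q_\zeta\,\Theta(|x|-R-\Lambda\zeta),\qquad
q_\zeta=(1-\zeta)(p^+-\nu\one)+\zeta p^-\gg\zero .
\]
In Steps 1 and 2, the symbols $u_n$, $\CC_n$ and $\T_{n,j}$ refer to the solution starting from $\phi_\zeta$. The constants there do not depend on $R$, $\Lambda$ or $\zeta$. Put
\[
w_0=q_\zeta\,|\Theta'(|x|-R-\Lambda\zeta)|,\qquad w_n=\T_{n,0}w_0 .
\]

\textbf{Step 1. A uniform lower bound on the transition set.}
Fix $\nu$ small. By \eqref{dom}, the sets $\CC_1,\dots,\CC_L$ lie within a bounded distance of the sphere $|x|=R+\Lambda\zeta$. Lemma~\ref{lem:pos} gives $c\in(0,\kappa]$ such that
\begin{equation}\label{low}
w_n\ge c\one\quad\text{on }\CC_n
\end{equation}
for $1\le n\le L$.

Since $\phi_\zeta$ is smooth, $\partial_{x_l}u_j=\T_{j,0}\partial_{x_l}\phi_\zeta$, and so $|\partial_{x_l}u_j|\le|w_j|$. For $n>L$ and $x\in\CC_n$, apply Lemma~\ref{lem:on} along a sequence $h\to0$. If the first inequality in \eqref{alt} holds for some $j$, then \eqref{low} at time $j$ gives $w_n(x)\ge2c\one$. Otherwise, passing to the limit in the second inequality and using \eqref{kappa}, we get $w_n(x)\ge2\kappa\one$. By induction, \eqref{low} holds for all $n\ge1$.

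\textbf{Step 2. Control of a constant perturbation.}
Lemma~\ref{lem:off} and \eqref{low} give
\[
\T_{n+\ell,n}\one\le\tfrac12\one+Cw_{n+\ell}\quad\text{on }\R^N,\qquad n\ge n_0 .
\]
Iterating and summing the geometric series, we find $C_1$ such that
\begin{equation}\label{const}
\T_{n,0}\one\le C_1w_n+C_12^{-n/\ell}\one,\qquad n\ge0 .
\end{equation}

\textbf{Step 3. Comparison with a compactly supported datum.}
We have $\partial_\zeta\phi_\zeta\ge\Lambda w_0-2\nu\one$. Choose $\Lambda=2\nu C_1$. By \eqref{const},
\[
Q^n\phi_1-Q^n\phi_0=\int_0^1\T_{n,0}\,\partial_\zeta\phi_\zeta\,d\zeta\ge-2\nu C_12^{-n/\ell}\one .
\]
Now return to the given solution $U$. For some $n'$ we have $U(\cdot,n'T)\le P^{n'}(\M)\le p^+$. Since $U$ is localized, $U(\cdot,n'T)\le\phi_0$ for large $R$. Hence
\[
U(\cdot,(n+n')T)-2\nu C_12^{-n/\ell}\one\le Q^n\phi_1\le p .
\]
Thus $p$ is a plateau of the solution starting from $\phi_1$. This datum is compactly supported and at most $p^-$, so Lemma~\ref{lem:seed} applies with $\phi_*=\phi_1$.
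\end{proof}

\subsection{Sharpness of the transition}

\begin{proof}[Proof of Theorem~\ref{thm:inst}]
By Proposition~\ref{prop:crit}, $p$ is not a plateau of $U$. Apply Theorem~\ref{thm:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Proof of (i).} Let $U^\zeta$ start from $(1-\zeta)\phi+\zeta\psi$, and set $W^\zeta(\cdot,t)=\T_{U^\zeta}(t,0)(\psi-\phi)$. Suppose that $U^0$ does not vanish and $U^1$ does not spread. By comparison, no $U^\zeta$ spreads. By \eqref{basin}, for each $n$ there is $x_n$ with
\[
|U^\zeta(x_n,nT)|\ge|U^0(x_n,nT)|>\delta_0\qquad\text{for all }\zeta\in[0,1].
\]
Theorem~\ref{thm:inst} gives $|W^\zeta(x_n,nT)|\to\infty$ for every $\zeta$. By \eqref{mean} and Fatou's lemma,
\[
|\M|\ge|(U^1-U^0)(x_n,nT)|=\int_0^1|W^\zeta(x_n,nT)|\,d\zeta\to\infty ,
\]
which is impossible.

\textbf{Proof of (ii).} Let $\lambda^*$ be the supremum of the parameters for which the solution vanishes, and $\lambda^*=0$ if there are none. The first assertion follows from comparison and (i).

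Suppose that $0<\lambda^*<\infty$ and that the family is continuous in $L^1_{\rm loc}$. Fix $n$ and let $\lambda\to\lambda^*$. By \eqref{dom}, $Q^n\phi_\lambda\to Q^n\phi_{\lambda^*}$ in $L^1_{\rm loc}$. These functions lie below the localized function $Q^n\phi_{\lambda^*+1}$. Lemma~\ref{lem:reg} therefore gives
\[
\limsup_{\lambda\to\lambda^*}\|Q^n\phi_\lambda-Q^n\phi_{\lambda^*}\|_\infty\le2Ke^{-\gamma nT}.
\]
Take $n$ large. If the critical solution vanished, so would the solutions for all nearby $\lambda$, by \eqref{basin}. If it spread, then for all nearby $\lambda$ the function $Q^n\phi_\lambda$ would lie above a translate of the datum $\phi_*$ from Proposition~\ref{prop:crit}, and these solutions would spread. Both cases contradict the definition of $\lambda^*$.

\textbf{Proof of (iii).} Openness follows in the same way from \eqref{dom}, \eqref{basin} and Lemma~\ref{lem:seed}. Every continuous localized $\phi$ is a uniform limit of continuous localized data $\psi\succ\phi$. If the solution from $\phi$ does not vanish, the solutions from these data spread by (i). This proves density.
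\end{proof}

\section{Threshold dynamics for ignition reactions}

Assume (I). After a translation in $x$ depending on $t$, the equation reads
\[
\partial_tU=\mathcal LU+f(t,U),\qquad \mathcal LU=d(t)(k*U-U).
\]
The evolution operator $G(t,s)$ of $\mathcal L$ is convolution with a probability measure. For $t-s\ge nT$, this measure has as a factor the $n$th convolution power of a fixed nondegenerate measure. The concentration functions of these powers tend to zero. Hence, for bounded $g$ tending to zero at infinity,
\begin{equation}\label{disp}
\|G(t,s)g\|_\infty\to0\qquad\text{as }t\to\infty .
\end{equation}
Comparison with $z'=f(t,z)$ and \eqref{dom} also give, for $t_k,R_k\to\infty$,
\begin{equation}\label{ignite}
\liminf_k\inf_{B_{R_k}(x_k)}U(\cdot,t_k)>\theta\quad\Longrightarrow\quad 1\text{ is a plateau of }U .
\end{equation}

\begin{proposition}\label{prop:ign}
Let $U$ be a localized solution without the plateau $1$, and let $W$ solve \eqref{lin} with bounded initial value $W(\cdot,0)\succ0$.
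\begin{itemize}
\item[(i)] There is $c>0$ such that $W\ge c(U-\eta)$ on $\R^N$ for all large $t$.
\item[(ii)] If $\theta$ is not a plateau of $U$, then $\inf\{W(x,t):U(x,t)\ge\theta\}\to\infty$ as $t\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
The set of plateaus is closed, and it is contained in $[0,\theta]$ by \eqref{ignite}. Choose $\eta<b<b+2\delta<\theta$. In case (ii), choose $b$ larger than every plateau. Fix $\tau>0$ with $\tau|\partial_tU|\le\delta$. For small $h$, set
\[
\rho(t)=\sup\{|\nabla_l^hU(x,t)|/W(x,t):\ U(x,t)\ge b+2\delta,\ 1\le l\le N\},
\]
with $\sup\varnothing=0$. By Lemma~\ref{lem:pos} and $\partial_tW\ge-CW$, this function is locally bounded for $t>0$.

\textbf{Step 1. Two comparison estimates.}
Let $2Kh<\theta-b-2\delta$ and $s\ge t(h)$. Suppose that $\rho\le\bar\rho$ on $[s,t]$. Wherever $Y=Z-\bar\rho W$ is positive, we have $U<b+2\delta$ and $U(\cdot+he_l,\cdot)<\theta$, so $\partial_tY=\mathcal LY$ there. Thus $\partial_tY^+\le\mathcal LY^+$, and
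\begin{equation}\label{tail}
Z(\cdot,t)\le\bar\rho W(\cdot,t)+G(t,s)|Z(\cdot,s)| .
\end{equation}

Next, let $\theta_*$ be larger than every plateau. We claim that there is $L$ such that
\[
\sum_l\int_{B_L(x)}|\nabla_l^hU(y,t-\tau)|\,dy\ge\frac1L\qquad\text{if }t\ge L,\ h\le\frac1L,\ U(x,t)\ge\theta_* .
\]
Otherwise, by Lemma~\ref{lem:reg}, some sequence $U(\cdot+x_k,t_k-\tau)$ would converge locally uniformly to a constant. Along a subsequence, $U(\cdot+x_k,t_k)$ would then converge to a constant $z\ge\theta_*$. By \eqref{ignite}, $z\le\theta$. So $z$ would be an equilibrium and therefore a plateau, a contradiction.

By the claim and Lemma~\ref{lem:pos}, there are $\kappa_0,\varepsilon_0>0$, depending on $\theta_*$, with the following property. If $h\le\varepsilon_0$, $t\ge L$, $\bar\rho>0$, and $Z\le\bar\rho W+\varepsilon_0$ at time $t-\tau$ for all choices of $Z$, then
\begin{equation}\label{slope}
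\bar\rho W(\cdot,t)\ge\kappa_0\quad\text{on }\{U(\cdot,t)\ge\theta_*\}.
\end{equation}

\textbf{Step 2. Proof of (i).}
Take $\theta_*=\theta_1$. Let $\vartheta$ and $\varepsilon\le\varepsilon_0$ be given by Lemma~\ref{lem:gain} for $\kappa=\kappa_0(b-\eta)$, $\delta$, $\tau$ and $R=1$. Fix a small $h\le\varepsilon$ and $t_0\ge\max\{t(h),L\}$. By \eqref{disp}, there is $t_1>t_0$ with $G(t,t_0)|Z(\cdot,t_0)|\le\varepsilon$ for $t\ge t_1$. Choose $B>0$ so that
\[
\rho\le B\ \text{ on }[t_0,t_1+2\tau],\qquad BW\ge\kappa_0(U-\eta)\ \text{ at time }t_1+\tau .
\]
For $t_2>t_1+2\tau$, put $\bar\rho=\max\{B,\sup_{[t_0,t_2]}\rho\}$. By \eqref{tail}, $Z\le\bar\rho W+\varepsilon$ on $[t_1,t_2]$. Hence \eqref{slope} holds on $[t_1+\tau,t_2]$.

On this interval, consider $V=U-\eta-\bar\rho W/\kappa_0$. Wherever $V>0$, \eqref{slope} forces $U<\theta_1$. At such points (I) gives
\[
\partial_tV-\mathcal LV-\partial_uf\,V=f-(U-\eta)\partial_uf\le0 .
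\]
Thus $\partial_tV^+\le\mathcal LV^++CV^+$, and $V^+=0$ at time $t_1+\tau$. It follows that
\[
\bar\rho W\ge\kappa_0(U-\eta)\qquad\text{on }[t_1+\tau,t_2].
\]
If $U(x,t)\ge b+2\delta$, then $U(x,t-\tau)\ge b+\delta$. Lemma~\ref{lem:gain}, applied to $\bar\rho W$, therefore gives $\rho\le\vartheta\bar\rho$ on $[t_1+2\tau,t_2]$. Hence $\bar\rho\le\max\{B,\vartheta\bar\rho\}$, that is, $\bar\rho=B$. Since $t_2$ is arbitrary, (i) follows with $c=\kappa_0/B$.

\textbf{Step 3. Proof of (ii).}
Now take $\theta_*=b$, with the corresponding $\kappa_0$ and $\varepsilon_0$. Let $\vartheta$ and $\varepsilon\le\varepsilon_0$ be given by Lemma~\ref{lem:gain} for $\kappa=\kappa_0$, and fix a small $h\le\varepsilon$. By (i) and \eqref{approx}, $\rho_\infty=\limsup_{t\to\infty}\rho(t)$ is finite.

Let $\bar\rho>\rho_\infty$. By \eqref{tail} and \eqref{disp}, $Z\le\bar\rho W+\varepsilon$ for large $t$. Thus \eqref{slope} holds for large $t$, and Lemma~\ref{lem:gain} gives $\rho_\infty\le\vartheta\bar\rho$. Letting $\bar\rho\downarrow\rho_\infty$ shows that $\rho_\infty=0$. Consequently, \eqref{slope} eventually holds for every $\bar\rho>0$, which proves (ii).
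\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ign}]
Define $U^\zeta$ and $W^\zeta$ as in the proof of Theorem~\ref{thm:main}. Suppose that $1$ is not a plateau of $U^1$. Then it is not a plateau of any $U^\zeta$.

Assume first that $\theta$ is a plateau of $U^{\zeta_0}$ for some $\zeta_0<1$. Choose $x_k$ and $t_k,R_k\to\infty$ with $\sup_{B_{R_k}(x_k)}|U^{\zeta_0}(\cdot,t_k)-\theta|\to0$. The functions
\[
g_k(\zeta)=\inf_{B_{R_k}(x_k)}W^\zeta(\cdot,t_k)
\]
are continuous and nonnegative. By Proposition~\ref{prop:ign}(i), $\liminf_kg_k(\zeta)>0$ for each $\zeta\ge\zeta_0$. Hence \eqref{mean} and Fatou's lemma give
\[
\liminf_k\inf_{B_{R_k}(x_k)}U^1(\cdot,t_k)\ge\theta+\int_{\zeta_0}^1\liminf_kg_k(\zeta)\,d\zeta>\theta .
\]
This contradicts \eqref{ignite}.

So Proposition~\ref{prop:ign}(ii) applies for every $\zeta<1$. Since $U^0$ does not vanish, \eqref{disp} shows that $U^0(x_n,nT)>\theta$ for suitable points $x_n$. Then $W^\zeta(x_n,nT)\to\infty$ for every $\zeta<1$. By \eqref{mean} and Fatou's lemma, this contradicts $U^1-U^0\le1$. Thus $1$ is a plateau of $U^1$.

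Finally, suppose that some compactly supported datum with supremum less than $1$ has a nonvanishing solution. By what we have just proved, a slightly larger datum $\phi_*$ of the same kind has the plateau $1$. Lemma~\ref{lem:seed} then shows that $U^1$ spreads.
\end{proof}

\appendix
\section{}

The following lemma is a finite-dimensional version of an argument of Pol\'a\v cik and Tere\v s\v c\'ak \cite{PT}.

\begin{lemma}\label{lem:ode}
Assume (F) and (B). Let $z_{j+1}=P(z_j)$ for $j\in\mathbb Z$, with $z_j\in[\zero,\M]$ and $z_0\notin\{\zero,p\}$. Then there is $n\ge1$ such that
\[
\dist(z_{-n},\{\zero,p\})>\delta_0,\qquad \mathrm DP^n(z_{-n})\one\ge3\cdot\one .
\]
\end{lemma}

\begin{proof}
By \eqref{basin}, the first inequality holds for all large $n$. Thus the set $\mathcal A$ of limit points of $(z_{-n})$ contains neither $\zero$ nor $p$. It is compact and $P(\mathcal A)\subset\mathcal A$.

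By (F), the entries of $\mathrm DP$ lie between two positive constants. We use two elementary properties of a product $\Pi=B_n\cdots B_1$ of matrices with such entries. First, all entries of $\Pi$ are comparable to $\|\Pi\|$, uniformly in $n$. In particular, $\|\Pi\Pi'\|\ge c\|\Pi\|\|\Pi'\|$ for two such products. Second, there is $\vartheta<1$ such that
\begin{equation}\label{doeblin}
|\Pi v|\le C\vartheta^n\|\Pi\||v|\qquad\text{unless }\Pi v\gg\zero\text{ or }\Pi v\ll\zero .
\end{equation}
Indeed, each new factor acts on the ratios $(\Pi v)_i/(\Pi\one)_i$ by a stochastic matrix with entries bounded below, and so contracts their oscillation.

Suppose that the lemma fails. By the first property, $\|\mathrm DP^n(z_{-n})\|$ is then bounded.

\textbf{Step 1. No two points of $\mathcal A$ satisfy $y\ll y'$.}
Otherwise, $z_{-n}\ll z_{-n'}$ would hold for some pair with $n>n'$ and for some pair with $n<n'$. Iterating forward gives $z_0\ll P^j(z_0)$ and $P^{j'}(z_0)\ll z_0$ for some $j,j'\ge1$. Then $z_0\ll P^{jj'}(z_0)\ll z_0$, which is absurd.

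\textbf{Step 2. A recurrent point with nonpositive exponent.}
Let $\pi$ be a weak limit point of the uniform probability measures on $z_{-1},\dots,z_{-n}$. It is $P$-invariant and supported in $\mathcal A$. Split $\mathrm DP^n(z_{-n})$ into blocks of length $j$, apply the first property, and sum over the $j$ possible offsets. Dividing by $n$ and passing to the limit, we obtain
\[
\int\log\|\mathrm DP^j\|\,d\pi\le C\qquad\text{for all }j .
\]
By Kingman's subadditive ergodic theorem, $j^{-1}\log\|\mathrm DP^j\|$ converges $\pi$-almost everywhere to a function with nonpositive integral. By Poincar\'e's theorem, almost every point is recurrent. Hence there is a recurrent point $y\in\mathcal A$ with
\[
\lim_{j\to\infty}\|\mathrm DP^j(y)\|^{1/j}\le1 .
\]

\textbf{Step 3. A periodic point in $\mathcal A$.}
Choose $\varepsilon>0$ with $\vartheta_1=\vartheta(1+\varepsilon)^2<1$. Choose $r>0$ such that $\mathrm DP(z')\le(1+\varepsilon)\mathrm DP(z)$ entrywise for $|z-z'|\le r$. For $y'\in\mathcal A$, write
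\[
P^n(y')-P^n(y)=B_n\cdots B_1(y'-y),
\]
where the $B_j$ are averages of $\mathrm DP$ over the segments joining the two orbits. As long as the orbits stay within distance $r$, we have $\|B_n\cdots B_1\|\le C(1+\varepsilon)^{2n}$. By Step~1 and \eqref{doeblin},
\[
|P^n(y')-P^n(y)|\le C\vartheta_1^n|y'-y| .
\]
If $y'$ is close enough to $y$, induction extends this estimate to all $n$.

By recurrence, we may take $y'=P^l(y)$ for some $l\ge1$. Then $P^{jl}(y)$ converges, as $j\to\infty$, to a fixed point $y_*\in\mathcal A$ of $P^l$. The positive matrices $\mathrm DP^l(P^{jl}(y))$ converge to $\mathrm DP^l(y_*)$. The spectral radius of this limit is therefore $\lim_j\|\mathrm DP^{jl}(y)\|^{1/j}\le1$. Since $y_*\notin\{\zero,p\}$, this contradicts (B).
\end{proof}

\end{document}
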